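\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathscr S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\title[Correspondence in trace norm by an energy estimate]{Quantum--classical correspondence in trace norm \\ by an $L^1$ energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's theorem that, for a frictionless open system, the Lindblad evolution stays close in trace norm to the quantized Fokker--Planck evolution far beyond the Ehrenfest time. The original proof uses a parametrix to bound derivatives of the classical solution in $L^1$. We obtain these bounds from one differential inequality, proved by integration by parts. The argument assumes less about the jump functions and gives a smaller error at strong coupling.
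\end{abstract}

\maketitle

\section{Introduction}

The state of a quantum system in contact with a memoryless environment is a trace class operator $A(t)$ on $L^2(\R^n)$. It obeys the equation $\partial_tA=\cL A$ of Gorini--Kossakowski--Sudarshan \cite{GKS76} and Lindblad \cite{Lin76}, where
\begin{equation}\label{eq:L}
\cL A:=\frac ih[P,A]+\frac\gamma h\sum_{j=1}^J\Big(L_jAL_j^*-\tfrac12(L_j^*L_jA+AL_j^*L_j)\Big).
\end{equation}
Here $0<h\le1$, $P$ is the Hamiltonian, and the jump operators $L_j$ couple the system to the environment with strength $\gamma$. Classically, the environment adds a small diffusion to the Hamiltonian flow, which leads to a Fokker--Planck equation.

For $\gamma=0$, Egorov's theorem compares the two evolutions up to the Ehrenfest time $t\sim\log(1/h)$. Hern\'andez--Ranard--Riedel \cite{HRR23,HRR25} showed that diffusion extends the agreement to a negative power of $h$, by comparing both evolutions with a mixture of Gaussians. Galkowski--Zworski \cite{GZ24} compared them directly in Hilbert--Schmidt norm, using $L^2$ energy estimates. Li \cite{Li25} then obtained a direct comparison in trace norm for self-adjoint $L_j$. This requires $L^1$ bounds on derivatives of the classical solution, uniformly as the diffusion vanishes. Most of \cite{Li25} is devoted to deriving them from a Levi parametrix that follows the flow. Smith \cite{Smi26} has since treated a subelliptic model, also by a parametrix.

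We reprove the main result of \cite{Li25} without a parametrix. The overall scheme is that of \cite{GZ24,Li25}: bound the derivatives of the classical solution, deduce that its quantization almost solves the Lindblad equation, and integrate the error. The new part is the first step. We collect the derivatives of order at most $k$ in a vector $U$ and differentiate $\int|U|$ in time. The diffusion contributes a negative multiple of
\[
\int|U|\,\big|\nabla(U/|U|)\big|^2 .
\]
This is the term discarded in Kato's inequality \cite{Kat72}, and Constantin \cite{Con90} used it in $L^1$ estimates for the vorticity of a viscous fluid. It only involves changes in the direction of $U$. In our setting, however, the entries of $U$ are derivatives of one another, and one integration by parts shows that this term controls $\int|U|$ modulo derivatives of lower order. The result is Proposition~\ref{prop:energy}, which replaces the parametrix and the estimates drawn from it in \cite[\S\S3--4]{Li25}. In the second step, Taylor's formula takes the place of the stationary phase argument of \cite[\S2]{Li25}. The only results we quote are the basic Weyl calculus and a textbook criterion for trace class.

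\subsection{Assumptions on the Hamiltonian and the jump operators}
Write $z=(x,\xi)\in\R^{2n}$, and let $\Op$ be the semiclassical Weyl quantization \eqref{eq:weyl}. We take $P=\Op(p)$ and $L_j=\Op(\ell_j)$, where $p$ and $\ell_j$ are smooth, real, and satisfy
\begin{equation}\label{eq:symbols}
|\partial^\alpha p|\le C_\alpha\quad(|\alpha|\ge2),\qquad |\partial^\alpha\ell_j|\le C_\alpha\quad(|\alpha|\ge1).
\end{equation}
This follows from the hypothesis of \cite{Li25}, which also asks that $|\partial^\alpha\ell_j|\le C_\alpha\langle z\rangle^{1-|\alpha|}$. Let $H_f:=\partial_\xi f\cdot\partial_x-\partial_xf\cdot\partial_\xi$. As in \cite{Li25}, the diffusion is assumed non-degenerate:
\begin{equation}\label{eq:elliptic}
\mathbf H\mathbf H^*\ge cI,\qquad \mathbf H:=[H_{\ell_1},\dots,H_{\ell_J}]\in\mathrm{Mat}_{2n\times J}(\R),\qquad c>0.
\end{equation}
The Fokker--Planck operator is
\begin{equation}\label{eq:Q}
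Q:=H_p+\frac{\epsilon^2}2\sum_{j=1}^JH_{\ell_j}^2,\qquad \epsilon:=\sqrt{\gamma h}.
\end{equation}

We interpret the Lindblad equation weakly. Let $\cL'$ be \eqref{eq:L} with $-P$ in place of $P$. A \emph{solution} is a family $A(t)$, $t\ge0$, continuous in trace norm, such that
\begin{equation}\label{eq:weak}
\partial_t\tr(A(t)B)=\tr(A(t)\cL'B)
\end{equation}
for every operator $B$ whose kernel is a Schwartz function. Each trace class initial condition has exactly one solution; see the comment after Lemma~\ref{lem:duhamel}.

\subsection{Evolution of coherent states}
The projection onto the standard coherent state centered at $z_0\in\R^{2n}$ is $\Op(a_{z_0})$, where $a_{z_0}(z):=2^ne^{-|z-z_0|^2/h}$. For these data the main result, Theorem~\ref{thm:main} below, reads as follows.

\begin{theorem}\label{thm:gauss}
Assume \eqref{eq:symbols}, \eqref{eq:elliptic} and $1\le\gamma\le h^{-1}$. Let $A(t)$ solve the Lindblad equation with $A(0)=\Op(a_{z_0})$, and let $a(t)=e^{tQ}a_{z_0}$. Then
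\[
\|A(t)-\Op(a(t))\|_{\tr}\le
\begin{cases}
Ct(h^{\frac12}+h\gamma),&0\le t\le1,\\
C\big(h^{\frac12}\gamma^{-1}+h+th^{\frac12}\gamma^{-\frac32}\big),&t\ge1,
\end{cases}
\]
with $C$ independent of $h$, $\gamma$, $t$ and $z_0$.
\end{theorem}

\begin{Remarks}
1. For $t\ge1$, \cite[Theorem 1]{Li25} has $h^{1/2}+h\gamma$ in place of $h^{1/2}\gamma^{-1}+h$. The bound above is never larger, and its time-independent part tends to zero with $h$ even when $\gamma=h^{-1}$.

\noindent
2. Like \cite{Li25}, we do not treat friction or weak coupling, for which see \cite{GZ24,HRR25}. Our argument uses \eqref{eq:elliptic}, so it does not cover the model of \cite{Smi26}.
\end{Remarks}

\section{Symbols and commutators}\label{sec:symbols}

We refer to \cite[Chapter 4]{Zwo12} for the calculus of the operators
\begin{equation}\label{eq:weyl}
\Op(b)u(x):=\frac1{(2\pi h)^n}\iint e^{\frac ih\langle x-y,\xi\rangle}\,b\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi .
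\end{equation}
Symbols in the Schwartz space $\Sch=\Sch(\R^{2n})$ correspond exactly to operators with kernels in $\Sch$. For these, $\Op(b)^*=\Op(\bar b)$ and $\tr(\Op(b_1)\Op(b_2))=(2\pi h)^{-n}\int b_1b_2$. We measure regularity at a length scale $r>0$ by
\[
\|b\|_{k,r}:=\sum_{|\alpha|\le k}\|(r\partial)^\alpha b\|_{L^1(\R^{2n})},
\]
which increases with $r$. The symbol class of \cite{Li25} is then given by
\[
a\in S^{L^1}_\rho\iff\|a\|_{k,h^\rho}\le C_kh^n\quad\text{for all }k.
\]
The trace class criterion of \cite[Chapter 9]{DS99} states that $\|\Op(b)\|_{\tr}\le C_n\|b\|_{2n+1,1}$ when $h=1$. A dilation of $\R^n$ conjugates $\Op(b)$ to the $h=1$ quantization of $b(h^{1/2}z)$. Hence
\begin{equation}\label{eq:trace}
\|\Op(b)\|_{\tr}\le C_nh^{-n}\|b\|_{2n+1,r}\qquad\text{for }r\ge h^{\frac12}.
\end{equation}

For $f\in\{p,\ell_1,\dots,\ell_J\}$, define $M_f:\Sch\to\Sch$ by $\Op(M_fb)=\frac ih[\Op(f),\Op(b)]$. It preserves real functions and, by cyclicity of the trace, it is skew-symmetric on $L^2(\R^{2n})$. Since the $L_j$ are symmetric, the sum in \eqref{eq:L} equals $-\frac12\sum_j[L_j,[L_j,A]]$. Therefore
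\begin{equation}\label{eq:M}
\cL\Op(b)=\Op(\cM b),\qquad\cM:=M_p+\frac{\epsilon^2}2\sum_{j=1}^JM_{\ell_j}^2 .
\end{equation}

To compare \eqref{eq:M} with \eqref{eq:Q} we use an exact expression for $M_f$, which is a form of Moyal's bracket \cite{Moy49}. For $\zeta=(x^*,\xi^*)\in\R^{2n}$ put $\zeta^\perp:=(-\xi^*,x^*)$. By the composition formula, the two products of $\Op(f)$ and $\Op(e^{iz\cdot\zeta})$ have symbols $f(z\pm\frac h2\zeta^\perp)e^{iz\cdot\zeta}$, with the plus sign when $\Op(f)$ is on the left. Write $q(z,D)b:=(2\pi)^{-2n}\int e^{iz\cdot\zeta}q(z,\zeta)\hat b(\zeta)\,d\zeta$. Fourier inversion gives
\begin{equation}\label{eq:moyal}
M_f=q_f(z,D),\qquad q_f(z,\zeta):=\frac ih\Big(f\big(z+\tfrac h2\zeta^\perp\big)-f\big(z-\tfrac h2\zeta^\perp\big)\Big).
\end{equation}
In the same notation $H_f$ has symbol $i\zeta^\perp\cdot\nabla f(z)$. Thus $M_f$ is obtained from $H_f$ by replacing a derivative of $f$ with a centered difference quotient.

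\begin{lemma}\label{lem:error}
Let $h\le r\le1$ and $\mu(r):=h^2r^{-3}+\gamma h^3r^{-4}$. For all $k\ge0$ and $b\in\Sch$,
\[
\|(\cM-Q)b\|_{k,r}\le C_k\,\mu(r)\,\|b\|_{k+4n+10,r},
\]
where $C_k$ is independent of $h$, $\gamma$ and $r$.
\end{lemma}

\begin{proof}
1. Suppose that $g(z,\eta)$ and all of its derivatives are bounded. We claim that
\begin{equation}\label{eq:crude}
\|g(z,hD)b\|_{k,r}\le C_k\|b\|_{k+2n+2,r}.
\end{equation}
Since $[\partial_{z_j},g(z,hD)]=(\partial_{z_j}g)(z,hD)$ and $r\le1$, it suffices to take $k=0$. We have $g(z,hD)b(z)=\int K(z,w)\,(1-h^2\Delta)^{n+1}b(w)\,dw$, where
\[
K(z,w)=(2\pi h)^{-2n}\int e^{\frac ih(z-w)\cdot\eta}g(z,\eta)\langle\eta\rangle^{-2n-2}\,d\eta .
\]
Integration by parts in $\eta$ gives $|K(z,w)|\le Ch^{-2n}\langle(z-w)/h\rangle^{-2n-1}$. So $\int|K(z,w)|\,dz\le C$, and \eqref{eq:crude} follows because $h\le r$.

\noindent
2. By \eqref{eq:moyal} and Taylor's formula, $R_f:=M_f-H_f$ has symbol
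\[
\frac{ih^2}{16}\int_{-1}^1(1-|s|)^2\big((\zeta^\perp\cdot\nabla)^3f\big)\big(z+\tfrac{sh}2\zeta^\perp\big)\,ds .
\]
Hence $R_f=h^2\sum_{|\alpha|=3}g_\alpha(z,hD)\partial^\alpha$, and by \eqref{eq:symbols} each $g_\alpha$ is as in Step 1, uniformly in $h$. Using also that $H_{\ell_j}$ has coefficients bounded with all derivatives, we get
\[
\|R_fb\|_{k,r}\le C_kh^2r^{-3}\|b\|_{k+2n+5,r},\qquad\|H_{\ell_j}b\|_{k,r}\le C_kr^{-1}\|b\|_{k+1,r}.
\]
The lemma now follows from
\[
\cM-Q=R_p+\frac{\gamma h}2\sum_{j=1}^J\big(H_{\ell_j}R_{\ell_j}+R_{\ell_j}H_{\ell_j}+R_{\ell_j}^2\big)
\]
and $h^4r^{-6}\le h^2r^{-4}$.
\end{proof}

\section{$L^1$ estimates for the classical evolution}\label{sec:L1}

\subsection{Well-posedness}
We first record that both equations can be solved in $\Sch$. This routine fact serves only to justify our integrations by parts, and the constants in its proof may depend on $h$ and $\gamma$.

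\begin{lemma}\label{lem:wp}
Let $T=Q$ or $T=\cM$. For every $u_0\in\Sch$ there is $u\in C^1([0,\infty);\Sch)$ with $\partial_tu=Tu$ and $u(0)=u_0$. It can be taken real if $u_0$ is real.
\end{lemma}

\begin{proof}
In both cases $T=X_0+\frac{\epsilon^2}2\sum_{j\ge1}X_j^2$ with $X_j$ real and skew-symmetric, so we may work with real functions. Norms in this proof are $L^2$ norms. Let $\Lambda:=|z|^2-\Delta$, so that the norms $\|\Lambda^lu\|$, $l\ge0$, define the topology of $\Sch$. Say that $q(z,D)$ has order $s$ if $q$ and all its derivatives are $O(\langle(z,\zeta)\rangle^s)$. Orders add under composition, and an operator $S$ of order $2l$ satisfies $\|Su\|\le C\|\Lambda^lu\|$ \cite[Chapters 4 and 8]{Zwo12}.

The operators $[\Lambda,X_j]$ for $j\ge0$, and $[[\Lambda,X_j],X_j]$ for $j\ge1$, have order $2$. For $T=Q$ this follows from \eqref{eq:symbols} and Leibniz's rule. For $T=\cM$, commuting $M_f$ with $z_i$ or $\partial_{z_i}$ differentiates $q_f$, so $[\Lambda,M_p]$ has order $2$, while $[\Lambda,M_{\ell_j}]$ and $M_{\ell_j}$ have order $1$. The corresponding commutators with $\Gamma:=\Lambda^l$ therefore have order $2l$. Now $\langle\Gamma X_0u,\Gamma u\rangle=\langle[\Gamma,X_0]u,\Gamma u\rangle$, and for $X=X_j$ with $j\ge1$,
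\[
\langle\Gamma X^2u,\Gamma u\rangle=-\|X\Gamma u\|^2-2\langle[\Gamma,X]u,X\Gamma u\rangle+\langle[[\Gamma,X],X]u,\Gamma u\rangle .
\]
The first two terms on the right sum to at most $\|[\Gamma,X]u\|^2$. So $\langle\Gamma Tu,\Gamma u\rangle\le C_l\|\Gamma u\|^2$.

Let $\Pi_N$ be the finite rank projection $\mathbf 1_{[0,N]}(\Lambda)$, and solve $\partial_tu_N=\Pi_NTu_N$ with $u_N(0)=\Pi_Nu_0$. As $\Pi_N$ commutes with $\Gamma$, we get $\|\Gamma u_N(t)\|\le e^{C_lt}\|\Gamma u_0\|$. Thus $u_N$ and $\partial_tu_N$ are bounded in $\Sch$ on bounded time intervals. Bounded subsets of $\Sch$ are precompact, so by Arzel\`a--Ascoli a subsequence converges to a solution.
\end{proof}

\subsection{The energy estimate}
Hamiltonian vector fields are divergence free. Hence
\[
Q=v\cdot\nabla+\epsilon^2\,\nabla\cdot G\nabla,\qquad v:=H_p,\qquad G:=\tfrac12\mathbf H\mathbf H^* .
\]
We use only that $\nabla\cdot v=0$, that $G\ge c_0:=c/2$, and that all derivatives of $v$ and $G$ of positive order are bounded. The next proposition says that a solution which is initially regular at a scale $\delta\le\epsilon$ stays regular at a scale that grows from $\delta$ to $\epsilon$.

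\begin{proposition}\label{prop:energy}
Let $0<\delta\le\epsilon\le1$, and define $r(t)\in[\delta,\epsilon]$ by
\begin{equation}\label{eq:r}
r(t)^2:=\delta^2e^{-t}+\epsilon^2(1-e^{-t}).
\end{equation}
If $u\in C^1([0,\infty);\Sch)$ solves $\partial_tu=Qu$, then for all $k\ge0$ and $t\ge0$,
\begin{equation}\label{eq:energy}
\|u(t)\|_{k,r(t)}\le C_k\|u(0)\|_{k,\delta},
\end{equation}
where $C_k$ is independent of $\delta$, $\epsilon$ and $t$.
\end{proposition}

\begin{proof}
We may assume that $u$ is real. Put
\[
U_\alpha:=(r(t)\partial)^\alpha u,\qquad U:=(U_\alpha)_{|\alpha|\le k},\qquad N_k(t):=\int|U|\,dz,
\]
where $|U|$ is the Euclidean norm. Then $N_k(t)$ is comparable to $\|u(t)\|_{k,r(t)}$. Let $\lambda:=\epsilon^2/r^2\ge1$, and note that $\dot r/r=(\lambda-1)/2$. Differentiating the equation gives
\begin{equation}\label{eq:U}
\partial_tU_\alpha=QU_\alpha+F_\alpha+\epsilon^2\,\nabla\cdot W_\alpha,
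\end{equation}
with
\[
F_\alpha:=|\alpha|\frac{\dot r}rU_\alpha+[(r\partial)^\alpha,v]\cdot\nabla u,\qquad W_\alpha:=[(r\partial)^\alpha,G]\nabla u .
\]
Each commutator is a sum of terms $r^{|\alpha|}\partial^\beta u$ with $|\beta|\le|\alpha|$, multiplied by bounded coefficients. Since $r\le1$,
\begin{equation}\label{eq:FW}
|F_\alpha|\le C\lambda|U|,\qquad|W_\alpha|\le C|U| .
\end{equation}

\noindent
1. \emph{Dissipation.} To avoid the zeros of $U$, append a constant entry $\kappa>0$ and set
\[
m:=(\kappa^2+|U|^2)^{\frac12},\qquad\omega:=\frac{(\kappa,U)}m,\qquad I:=\int(m-\kappa)\,dz,\qquad\cD:=\int m|\nabla\omega|^2\,dz .
\]
The integrals are finite, since $0\le m-\kappa\le|U|$ and $m|\nabla\omega|^2\le\kappa^{-1}|\nabla U|^2$. No constant below depends on $\kappa$. With $\omega_\alpha=U_\alpha/m$, we have $\dot I=\int\sum_\alpha\omega_\alpha\partial_tU_\alpha$, into which we insert \eqref{eq:U}. The transport term gives $\int v\cdot\nabla(m-\kappa)=0$. For the diffusion term, $|\omega|=1$ implies $\omega\cdot\partial_i\omega=0$, and so
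\[
\sum_\alpha\partial_i\omega_\alpha\,\partial_jU_\alpha=\partial_i\omega\cdot\partial_j(m\omega)=m\,\partial_i\omega\cdot\partial_j\omega .
\]
Integrating by parts, we find
\begin{equation}\label{eq:identity}
\dot I=-\epsilon^2\int m\sum_{i,j}G_{ij}\,\partial_i\omega\cdot\partial_j\omega+\int\sum_\alpha\omega_\alpha F_\alpha-\epsilon^2\int\sum_\alpha\nabla\omega_\alpha\cdot W_\alpha .
\end{equation}
The first term is at most $-c_0\epsilon^2\cD$. By \eqref{eq:FW} the second is at most $C\lambda N_k$. By \eqref{eq:FW}, $|U|\le m$ and Cauchy--Schwarz, the third is at most $C\epsilon^2(\cD N_k)^{1/2}$. Young's inequality and $\lambda r^2=\epsilon^2\le\lambda$ now give
\begin{equation}\label{eq:dissipation}
\dot I\le\lambda\Big(-\frac{c_0}2r^2\cD+C_1N_k\Big).
\end{equation}
When $k=0$ the terms $F$ and $W$ vanish, so $\dot I\le0$. Letting $\kappa\to0$ gives $N_0(t)\le N_0(0)$.

\noindent
2. \emph{The dissipation controls $I$.} Let $k\ge1$ and $U':=(U_\alpha)_{|\alpha|\le k-1}$. Since $m\ge\kappa$,
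\[
m-\kappa\le\frac{m^2-\kappa^2}m=\sum_\alpha\omega_\alpha U_\alpha .
\]
The terms with $|\alpha|<k$ sum to at most $|U'|$. If $|\alpha|=k$, then $U_\alpha=r\partial_jU_\beta$ for some $j$ and some $|\beta|=k-1$, so $\int\omega_\alpha U_\alpha=-r\int(\partial_j\omega_\alpha)U_\beta$. Using $|U'|\le m$ and Cauchy--Schwarz,
\[
I\le N_{k-1}+Cr\int|\nabla\omega|\,|U'|\le N_{k-1}+C\big(r^2\cD\,N_{k-1}\big)^{\frac12}.
\]
By Young's inequality there is a constant $C_2$ such that
\begin{equation}\label{eq:coercive}
(C_1+1)I\le\frac{c_0}2r^2\cD+C_2N_{k-1}.
\end{equation}

\noindent
3. \emph{Induction on $k$.} Together, \eqref{eq:dissipation} and \eqref{eq:coercive} give $\dot I\le\lambda(C_1N_k-(C_1+1)I+C_2N_{k-1})$. Integrate in time and let $\kappa\to0$, so that $I\to N_k$. By dominated convergence,
\[
N_k(t_2)-N_k(t_1)\le\int_{t_1}^{t_2}\lambda\,(C_2N_{k-1}-N_k)\,dt,\qquad0\le t_1\le t_2 .
\]
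The continuous function $N_k$ is thus non-increasing on every interval where it exceeds $C_2\sup_tN_{k-1}$. Hence
\[
\sup_tN_k\le\max\big(N_k(0),\,C_2\sup_tN_{k-1}\big),
\]
and \eqref{eq:energy} follows by induction.
\end{proof}

In particular the solution in $\Sch$ is unique, and we denote it by $e^{tQ}u_0$. If $u_0$ only has all its derivatives in $L^1$, multiplying it by cutoffs gives Schwartz functions that converge to it in every $W^{k,1}$. By \eqref{eq:energy} the corresponding solutions converge in every $W^{k,1}$, uniformly in $t$. By Sobolev embedding the limit $e^{tQ}u_0$ is a smooth bounded solution, and it satisfies \eqref{eq:energy}. It is the only bounded classical solution, by the maximum principle with the barrier $e^{Ct}\langle z\rangle^2$.

\section{Quantum--classical correspondence}\label{sec:main}

It remains to pass from an approximate solution of the Lindblad equation to the true one. This is usually done with the contraction semigroup of Davies \cite{Dav77}. We give the standard duality argument instead, since it applies to any solution of \eqref{eq:weak}.

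\begin{lemma}\label{lem:duhamel}
If $A(t)$ solves the Lindblad equation and $b\in C^1([0,\infty);\Sch)$, then
\[
\|A(t)-\Op(b(t))\|_{\tr}\le2\|A(0)-\Op(b(0))\|_{\tr}+2\int_0^t\|\Op((\partial_s-\cM)b(s))\|_{\tr}\,ds .
\]
\end{lemma}

\begin{proof}
Let $B_0\in\Op(\Sch)$ be self-adjoint. Lemma~\ref{lem:wp}, applied with $-p$ in place of $p$, gives a self-adjoint solution $B(s)\in\Op(\Sch)$ of $\partial_sB=\cL'B$ with $B(0)=B_0$. We claim that the operator norm $\nu(s):=\|B(s)\|$ does not increase. Fix $s$ with $\nu(s)>0$. As $B(s)$ is compact, after replacing $B$ by $-B$ if necessary there is a unit vector $\psi$ with $B(s)\psi=\nu(s)\psi$. It is a Schwartz function, because it lies in the range of $B(s)$. Then
\[
\langle\dot B(s)\psi,\psi\rangle=\frac\gamma h\sum_j\Big(\langle B(s)L_j\psi,L_j\psi\rangle-\nu(s)\|L_j\psi\|^2\Big)\le0 .
\]
So $\nu(s-\tau)\ge\langle B(s-\tau)\psi,\psi\rangle\ge\nu(s)-o(\tau)$ as $\tau\downarrow0$. The upper left Dini derivative of the continuous function $\nu$ is therefore nowhere positive, which proves the claim. For general $B_0\in\Op(\Sch)$, splitting into real and imaginary parts gives a solution with $\|B(s)\|\le2\|B_0\|$.

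Put $E(s):=A(s)-\Op(b(s))$. By \eqref{eq:weak} and \eqref{eq:M},
\[
\partial_s\tr\big(E(s)B(t-s)\big)=-\tr\big(\Op((\partial_s-\cM)b(s))\,B(t-s)\big).
\]
Integrate over $[0,t]$ and take the supremum over $\|B_0\|\le1$. Since $\Op(\Sch)$ is dense in the compact operators, the supremum of $|\tr(E(t)B_0)|$ is $\|E(t)\|_{\tr}$.
\end{proof}

Taking $b=0$ gives $\|A(t)\|_{\tr}\le2\|A(0)\|_{\tr}$. Solutions are therefore unique, and by Lemma~\ref{lem:wp} and density they exist for all trace class data.

\subsection{The error in trace norm}
Estimate \eqref{eq:main} below is \cite[Theorem 2]{Li25}, now under the weaker assumption \eqref{eq:symbols}. Estimate \eqref{eq:sharp} is a refinement that comes from the same proof.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:symbols} and \eqref{eq:elliptic}, and let $0\le\rho\le\frac12$ and $h^{2\rho-1}\le\gamma\le h^{-1}$. Given $a_0\in S^{L^1}_\rho$, let $A(t)$ solve the Lindblad equation with $A(0)=\Op(a_0)$, and let $a(t)=e^{tQ}a_0$. Then
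\begin{equation}\label{eq:main}
\|A(t)-\Op(a(t))\|_{\tr}\le
\begin{cases}
Ct\big(h^{2-3\rho}+h^{3-4\rho}\gamma\big),&0\le t\le1,\\
C\big[h^{2-3\rho}+h^{3-4\rho}\gamma+t\big(h^{\frac12}\gamma^{-\frac32}+h\gamma^{-1}\big)\big],&t\ge1.
\end{cases}
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{eq:sharp}
\|A(t)-\Op(a(t))\|_{\tr}\le C\big(h^{1-\rho}\gamma^{-1}+h^{2-2\rho}+th^{\frac12}\gamma^{-\frac32}\big).
\end{equation}
The constant $C$ depends only on $n$, $J$, the constants in \eqref{eq:symbols} and \eqref{eq:elliptic}, and a bound for $h^{-n}\|a_0\|_{6n+11,h^\rho}$.
\end{theorem}

\begin{proof}
Take $\delta=h^\rho$ in \eqref{eq:r}. The hypotheses on $\rho$ and $\gamma$ give $h^{1/2}\le\delta\le r(s)\le\epsilon\le1$. Suppose first that $a(s)=e^{sQ}a_0$ with $a_0\in\Sch$. Then $(\partial_s-\cM)a=(Q-\cM)a$. Applying \eqref{eq:trace}, Lemma~\ref{lem:error} and Proposition~\ref{prop:energy} in turn, all at the scale $r(s)$, we obtain
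\[
\|\Op((\partial_s-\cM)a(s))\|_{\tr}\le Ch^{-n}\mu(r(s))\,\|a(s)\|_{6n+11,r(s)}\le Ch^{-n}\mu(r(s))\,\|a_0\|_{6n+11,\delta}.
\]
By Lemma~\ref{lem:duhamel}, any solution $A(t)$ then satisfies
\begin{equation}\label{eq:master}
\|A(t)-\Op(a(t))\|_{\tr}\le2\|A(0)-\Op(a_0)\|_{\tr}+Ch^{-n}\|a_0\|_{6n+11,\delta}\int_0^t\mu(r(s))\,ds .
\end{equation}
Both sides are continuous in $a_0\in W^{6n+11,1}$, by \eqref{eq:trace} and \eqref{eq:energy}. So \eqref{eq:master} holds for the $a_0$ of the theorem, for which the first term on the right vanishes.

For all $s$ we have $r(s)\ge\delta$, and for $s\ge1$ we have $r(s)\ge\epsilon/2$. Since $\mu$ is decreasing,
\[
\mu(r(s))\le h^{2-3\rho}+h^{3-4\rho}\gamma\quad(s\ge0),\qquad\mu(r(s))\le16\big(h^{\frac12}\gamma^{-\frac32}+h\gamma^{-1}\big)\quad(s\ge1).
\]
This proves \eqref{eq:main}. For $s\le1$ we also have $r(s)^2\ge(\delta^2+\epsilon^2s)/3$, and hence
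\[
\int_0^1\mu(r(s))\,ds\le C\Big(\frac{h^2}{\epsilon^2\delta}+\frac{\gamma h^3}{\epsilon^2\delta^2}\Big)=C\big(h^{1-\rho}\gamma^{-1}+h^{2-2\rho}\big).
\]
As $\gamma h\le1$ implies $h\gamma^{-1}\le h^{1/2}\gamma^{-3/2}$, this proves \eqref{eq:sharp}.
\end{proof}

\begin{Remarks}
1. We have $\|a_{z_0}\|_{k,h^{1/2}}=C_kh^n$, so Theorem~\ref{thm:gauss} is the case $\rho=\frac12$. The same bounds hold for any probability mixture of symbols from a bounded subset of $S^{L^1}_{1/2}$, such as Gaussian states with bounded squeezing.

\noindent
2. The higher order approximation of \cite[Theorem 3]{Li25} follows from the same estimates. For $a_0\in\Sch$ set
\[
b_0(t):=e^{tQ}a_0,\qquad b_j(t):=\int_0^te^{(t-s)Q}(\cM-Q)b_{j-1}(s)\,ds,\qquad a_N:=\sum_{j<N}b_j .
\]
Then $(\partial_t-\cM)a_N=(Q-\cM)b_{N-1}$. Since $r(t)\ge\delta$, Proposition~\ref{prop:energy} and Lemma~\ref{lem:error} give $\|b_j(t)\|_{k,\delta}\le C_{j,k}(t\mu(\delta))^j\|a_0\|_{k+j(4n+10),\delta}$. Lemma~\ref{lem:duhamel}, \eqref{eq:trace} and the approximation argument above then yield, for $a_0\in S^{L^1}_\rho$,
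\[
\|A(t)-\Op(a_N(t))\|_{\tr}\le C_Nt^N\big(h^{2-3\rho}+h^{3-4\rho}\gamma\big)^N .
\]
\end{Remarks}

\end{document}
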